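# A short proof of Guiduli's spectral dense-neighbourhood conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Ning proved the following strong form of a conjecture of Guiduli. If an $n$-vertex graph $G\not\cong T_r(n)$ satisfies $\lambda(G)\ge\lambda(T_r(n))$, then some vertex $v$ satisfies $\lambda(G[N(v)])>\lambda(T_{r-1}(d(v)))$. If $\lambda(G)>\lambda(T_r(n))$, then every vertex of maximum Perron weight does. We give a short, self-contained proof of both statements. Its one numerical ingredient is that $(c-a)(c-a-1)\ge0$ for integers $a$ and $c$.

## 1. Introduction

Graphs are finite and simple. We write $A_G$ for the adjacency matrix of $G$, $\lambda(G)$ for its spectral radius, and $e(G)$ for the number of edges. The graph with no vertices has $\lambda=0$. The neighbourhood and degree of a vertex $v$ are $N(v)$ and $d(v)$. The Turán graph $T_r(n)$ is the complete $r$-partite graph on $n$ vertices whose part sizes differ by at most one; parts may be empty. The all-ones vector is $\mathbf 1$, and inequalities between vectors are entrywise.

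Bollobás and Thomason [1] and Erdős and Sós [5] proved that if $e(G)>e(T_r(n))$, then some neighbourhood $N(v)$ spans more than $e(T_{r-1}(d(v)))$ edges. Bondy [2] showed that $v$ can be any vertex of maximum degree. In 1996 Guiduli [6] conjectured a spectral analogue, which strengthens the spectral Turán theorem [6, 9]. Liu and Ning proved it in 2026, in the following form.

**Theorem 1** (Liu and Ning [7, Theorem 1.3]). *Let $r\ge2$ and let $G$ be a graph on $n$ vertices. Call a vertex $v$ **dense** if*
$$\lambda(G[N(v)])>\lambda\big(T_{r-1}(d(v))\big).$$

*(i) If $\lambda(G)\ge\lambda(T_r(n))$, then $G\cong T_r(n)$ or $G$ has a dense vertex.*

*(ii) If $\lambda(G)>\lambda(T_r(n))$ and $x$ is any nonnegative eigenvector for $\lambda(G)$, then every vertex at which $x$ is largest is dense.*

### The previous proof

The proof in [7] is, to my knowledge, the only one so far. It has four stages.

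1. It shows that $e(H)\ge e(T_r(n))$ implies $\lambda(H)\ge\lambda(T_r(n))$, and determines the family $\mathcal F_r(n)$ of equality cases.
2. It compares the spectral radii of the joins $\overline K_s\vee H$ and $\overline K_s\vee T_r(n)$ by bounding the *coronal* $\mathbf 1^{\mathsf T}(tI-A_H)^{-1}\mathbf 1$ (see [8]). The bound used is in general not tight for Turán graphs. The argument therefore splits according to $e(H)$, and a long computation [7, Lemma 3.3] shows that one missing edge pays for the error.
3. It symmetrizes $G$ to a join, which gives (ii).
4. For (i), it follows equality through all these steps to reach $G\in\mathcal F_r(n)$. It then finds a dense vertex by a case analysis of that family [7, Lemma 3.5].

### What is new

We prove Theorem 1 in full, using two new ideas.

* **A tight coronal bound.** We expand the coronal in powers of $A_H+\sigma I$. The shift $\sigma$ is chosen so that $(A_H+\sigma I)\mathbf 1$ is a Perron vector in the extremal case. The resulting bound is tight, so there is no error to estimate, and (ii) follows in a few lines.
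* **A direct proof of (i).** Counting walks of length two proves (i), including the case $\lambda(G)=\lambda(T_r(n))$. This argument uses neither (ii) nor coronals.

The proof needs no symmetrization, no family $\mathcal F_r(n)$, and no cases according to $e(H)$ or $n\bmod r$. It assumes only the Perron–Frobenius theorem and basic facts about symmetric matrices.

Two ideas come from [7]: the use of the coronal, and the test vector $z$ in Lemma 3, whose required property is proved in (4). Bounding $\lambda(G)$ through the row sums of a polynomial in $A_G$ is a standard device; see, for example, [4].

Sections 2 and 3 contain the whole proof. Section 4, which is not needed for Theorem 1, records a variant that counts edges and recovers the two auxiliary theorems of [7].

## 2. Two lemmas

Fix an integer $a\ge1$ and put
$$q=a(a+1),\qquad Q(t)=(t+a)(t+a+1).$$
For every integer $c$ and real $t$,
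$$(t+c)(t+2a+1-c)=Q(t)-(c-a)(c-a-1)\le Q(t).\tag{1}$$
For $t>0$ and $c\ge0$, writing $\frac c{t+c}=1-\frac t{t+c}$ turns (1) into
$$\frac{c}{t+c}\le\frac{ct+q}{Q(t)}.\tag{2}$$
In both (1) and (2), equality holds exactly when $c\in\{a,a+1\}$.

For integers $k\ge1$ and $m\ge0$, define
$$f_{k,m}(t)=Q(t)-mt-kq=t^2-(m-2a-1)t-(k-1)q .$$
The constant term is not positive, so we can write
$$f_{k,m}(t)=(t-\theta)(t+\sigma)\qquad\text{with }\theta,\sigma\ge0.$$
These numbers depend on $k$ and $m$, and they satisfy
$$\theta-\sigma=m-2a-1,\qquad Q(\theta)=m\theta+kq.\tag{3}$$

**Lemma 2.** *We have $\lambda(T_k(m))\le\theta$. Equality holds if $k\ge2$ and all $k$ parts have size $a$ or $a+1$.*

*Proof.* Let $\mu=\lambda(T_k(m))$, and let $m_1,\dots,m_k$ be the part sizes. We may assume $\mu>0$. The Perron vector with entry sum $1$ takes the value $1/(\mu+m_i)$ on the $i$th part (cf. [3, p. 74]). By (2),
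$$1=\sum_{i=1}^k\frac{m_i}{\mu+m_i}\le\frac{m\mu+kq}{Q(\mu)}.$$
Thus $f_{k,m}(\mu)\le0$, with equality if every $m_i$ is $a$ or $a+1$. ∎

**Lemma 3.** *Let $H$ be a graph on $m$ vertices with $\lambda(H)\le\theta$.*

*(a) We have $2e(H)\le m(m-2a-1)+kq$. If equality holds, then $m-d_H(u)\in\{a,a+1\}$ for every vertex $u$.*

*(b) For every $t>\theta$,*
$$\mathbf 1^{\mathsf T}(tI-A_H)^{-1}\mathbf 1\le\frac{Q(t)}{f_{k,m}(t)}-1 .$$

*Proof.* Let $c_u=m-d_H(u)\ge1$ be the number of vertices not adjacent to $u$, counting $u$ itself. Put $z_u=1/(\theta+c_u)$ and $Z=\sum_u z_u$. By the Rayleigh principle and $z_uz_w\le\frac12(z_u^2+z_w^2)$,
$$Z^2=z^{\mathsf T}A_Hz+\sum_u\sum_{w\notin N_H(u)}z_uz_w\le\sum_u(\theta+c_u)z_u^2=Z.\tag{4}$$
Hence $Z\le1$.

Let $B=A_H+\sigma I$, $g=B\mathbf 1$ and $\rho=\theta+\sigma$. By (3), $g_u=d_H(u)+\sigma=\theta+2a+1-c_u$. So (1) gives
$$0\le g_u\le Q(\theta)\,z_u,\tag{5}$$
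with equality on the right only if $c_u\in\{a,a+1\}$. Summing over $u$, we get
$$2e(H)+\sigma m=\mathbf 1^{\mathsf T}B\mathbf 1\le Q(\theta).\tag{6}$$
By (3), this proves (a).

For (b), note that $g_u=(m+\rho)-(\theta+c_u)$, so $g_uz_u=(m+\rho)z_u-1$. Multiplying (5) by $g_u$ and summing gives
$$\|g\|^2\le Q(\theta)\big((m+\rho)Z-m\big)\le Q(\theta)\rho .$$
The symmetric matrix $B$ has operator norm at most $\rho$. Hence, for $j\ge2$,
$$\mathbf 1^{\mathsf T}B^j\mathbf 1=g^{\mathsf T}B^{j-2}g\le Q(\theta)\rho^{\,j-1}.$$
By (6), the same upper bound holds for $j=1$. Since $t+\sigma>\rho$, we can sum a geometric series:
$$\mathbf 1^{\mathsf T}(tI-A_H)^{-1}\mathbf 1=\sum_{j\ge0}\frac{\mathbf 1^{\mathsf T}B^j\mathbf 1}{(t+\sigma)^{j+1}}\le\frac m{t+\sigma}+\frac{Q(\theta)}{(t+\sigma)(t-\theta)}=\frac{mt+kq}{f_{k,m}(t)}.$$
The last step uses (3). As $mt+kq=Q(t)-f_{k,m}(t)$, this proves (b). ∎

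## 3. Proof of Theorem 1

If $n<r$, then $T_r(n)=K_n$. Every other $n$-vertex graph has smaller spectral radius, so there is nothing to prove.

Assume $n\ge r$ and take $a=\lfloor n/r\rfloor$. Write $\lambda=\lambda(G)$, $H_v=G[N(v)]$ and
$$F(t)=f_{r,n}(t)=t^2-(n-2a-1)t-(r-1)q .$$
Lemma 2 has two consequences.

* The largest root of $F$ is $\lambda(T_r(n))>0$. So $\lambda>0$, and we have $F(\lambda)\ge0$ in (i) and $F(\lambda)>0$ in (ii).
* If $v$ is not dense, then Lemma 3 applies to $H_v$ with $k=r-1$ and $m=d(v)$.

Let $x$ be any nonnegative eigenvector of $A_G$ for $\lambda$.

**Proof of (i).** Suppose that no vertex is dense. For a vertex $v$ of degree $d$, at most $d(n-d)$ edges leave $N(v)$. By Lemma 3(a),
$$(A_G^2\mathbf 1)_v=\sum_{u\in N(v)}d(u)\le 2e(H_v)+d(n-d)\le(n-2a-1)d+(r-1)q.\tag{7}$$
This says that $F(A_G)\mathbf 1\le0$. Therefore
$$0\le F(\lambda)\,x^{\mathsf T}\mathbf 1=x^{\mathsf T}F(A_G)\mathbf 1\le0 .$$
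So $F(\lambda)=0$, and equality holds throughout (7) whenever $x_v>0$.

For such a vertex $v$, the set $N(v)$ is nonempty, because $\lambda x_v>0$, and it is completely joined to its complement. Hence $G$ is connected. It follows that $x$ is positive, so equality holds in (7) at every vertex.

Equality in the first inequality of (7) shows that $w\notin N(v)$ implies $N(v)\subseteq N(w)$. By symmetry, nonadjacent vertices have the same neighbourhood. Thus $G$ is complete multipartite, say with $p\ge2$ nonempty parts.

If $uv$ is an edge, the part containing $u$ has size $d(v)-d_{H_v}(u)$. By the equality condition in Lemma 3(a), this size is $a$ or $a+1$. Thus $G\cong T_p(n)$, and Lemma 2 gives $f_{p,n}(\lambda)=0$. Finally, $(r-p)q=f_{p,n}(\lambda)-F(\lambda)=0$, so $p=r$. ∎

**Proof of (ii).** Let $x$ be largest at $v$, and scale $x$ so that $x_v=1$. Suppose that $v$ is not dense. Put $H=H_v$, $s=n-d(v)$ and $f=f_{r-1,\,d(v)}$. Then
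$$f(\lambda)=F(\lambda)+s\lambda+q>s\lambda+q.\tag{8}$$
In particular $f(\lambda)>0$, so $\lambda$ exceeds the largest root $\theta$ of $f$. As $\theta\ge\lambda(H)$, the matrix $(\lambda I-A_H)^{-1}=\sum_{j\ge0}\lambda^{-j-1}A_H^{\,j}$ exists and has nonnegative entries.

Let $y$ be the restriction of $x$ to $N(v)$. The $s$ vertices outside $N(v)$ each have weight at most $1$. So the eigenvalue equations at $v$ and on $N(v)$ give
$$\mathbf 1^{\mathsf T}y=\lambda,\qquad(\lambda I-A_H)\,y\le s\mathbf 1 .$$
By Lemma 3(b),
$$\lambda=\mathbf 1^{\mathsf T}y\le s\,\mathbf 1^{\mathsf T}(\lambda I-A_H)^{-1}\mathbf 1\le s\left(\frac{Q(\lambda)}{f(\lambda)}-1\right).$$
Rearranging and using (2), we obtain
$$f(\lambda)\le\frac{s}{\lambda+s}\,Q(\lambda)\le s\lambda+q,$$
which contradicts (8). ∎

This completes the proof of Theorem 1.

## 4. By-products

The proof of (i) also yields the conclusion of [1, 5] from a spectral hypothesis. I have not seen this statement elsewhere.

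**Corollary 4.** *Let $r\ge2$. If $G$ has $n$ vertices and $\lambda(G)>\lambda(T_r(n))$, then some vertex $v$ satisfies $e(G[N(v)])>e(T_{r-1}(d(v)))$.*

*Proof.* The hypothesis forces $n>r$, and we use the notation of Section 3. Suppose there is no such vertex. By Lemma 2, the bound of Lemma 3(a) holds for $T_{r-1}(d(v))$, and hence for $H_v$. So (7) holds at every vertex. As before this gives $F(\lambda)\le0$, a contradiction. ∎

Lemma 3 also gives Theorems 1.4 and 1.5 of [7], which we state together in contrapositive form. Let $n\ge r\ge2$ and $T=T_r(n)$. The family $\mathcal F_r(n)$ of [7] consists of the graphs that have the degree sequence of $T$ and in which nonadjacent vertices have equal degrees.

**Corollary 5** (Liu and Ning). *Let $s\ge1$, and let $H$ be an $n$-vertex graph with $\lambda(H)\le\lambda(T)$. Then*
$$e(H)\le e(T)\qquad\text{and}\qquad\lambda(\overline K_s\vee H)\le\lambda(\overline K_s\vee T).$$
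*In each inequality, equality holds if and only if $H\in\mathcal F_r(n)$. Every graph in $\mathcal F_r(n)$ has spectral radius $\lambda(T)$.*

*Proof.* For a graph in $\mathcal F_r(n)$, the partition by degrees is equitable and has the same quotient matrix as for $T$. This remains true in the joins, with $\overline K_s$ as an extra class. So every member of $\mathcal F_r(n)$ has spectral radius $\lambda(T)$ and attains equality in both inequalities.

Now take $a=\lfloor n/r\rfloor$ and $(k,m)=(r,n)$, so that $\theta=\lambda(T)$. The part sizes $n_i$ of $T$ satisfy $n_i^2=(2a+1)n_i-q$. Hence
$$2e(T)=n^2-\sum_i n_i^2=n(n-2a-1)+rq,$$
and Lemma 3(a) gives $e(H)\le e(T)$.

If equality holds, all degrees of $H$ are $n-a$ or $n-a-1$, so $H$ has the degree sequence of $T$. Moreover $Z=1$, and equality in (4) forces $z_u=z_w$ whenever $u$ and $w$ are nonadjacent. Thus $H\in\mathcal F_r(n)$.

Finally, let $\mu=\lambda(\overline K_s\vee H)$. Since $\lambda(\overline K_s\vee T)>\theta$, we may assume $\mu>\theta$. The eigenvalue equations of the join give $\mu=s\,\mathbf 1^{\mathsf T}(\mu I-A_H)^{-1}\mathbf 1$. By Lemma 3(b) and the equality case of (2),
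$$1\le\frac s{\mu+s}+\frac{n\mu+rq}{Q(\mu)}=\frac s{\mu+s}+\sum_{i=1}^r\frac{n_i}{\mu+n_i}.$$
The right side is strictly decreasing in $\mu$. As in the proof of Lemma 2, it equals $1$ at $\lambda(\overline K_s\vee T)$. Hence $\mu\le\lambda(\overline K_s\vee T)$.

Equality here requires equality in Lemma 3(b), and so in the term $j=1$ of the series, which is (6). Then $e(H)=e(T)$, and therefore $H\in\mathcal F_r(n)$. ∎
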